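# Localized solutions of the M-XX equation: classification and topological charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the solutions of the M-XX equation in real characteristic variables that stay localized for all time over stationary, exponentially converging boundary flows. Each is given by a finite determinant, is exponentially localized, and is quasi-periodic in time. Its topological charge is an inertia index of a Hermitian matrix. For every $b\ne0,-1$, including the Ishimori-I case, there are smooth steady solitons of every integer charge. Single-lobe boundary flows can hold a charge $Q\neq0$ only if their fluxes exceed $(2|Q|-1)\pi$, and this threshold is sharp.

## 1 Introduction

Integrable Heisenberg ferromagnets in the plane carry vortices, lumps and dromions. A unit spin field ${\bf S}(\xi,\eta)$ that is constant at infinity has the integer charge
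$$Q=\frac1{4\pi}\iint J\,d\xi\,d\eta,\qquad J={\bf S}\cdot({\bf S}_\xi\wedge{\bf S}_\eta).\tag{1}$$
We ask which localized states, and which charges, occur for the M-XX equation [1]
$${\bf S}_t+{\bf S}\wedge\{(b+1){\bf S}_{\xi\xi}-b{\bf S}_{\eta\eta}\}+(b+1)u_\xi{\bf S}_\xi+bu_\eta{\bf S}_\eta=0,\qquad u_{\xi\eta}=J.\tag{2}$$
Here $\xi=\frac x2+\frac{a+1}\alpha y$, $\eta=-\frac x2-\frac a\alpha y$, the constants $a,b$ are real, and $\alpha^2=\pm1$. Two cases have their own names:

(i) $b=0$ is the M-VIII equation, and $b=-1$ is its mirror image;

(ii) $a=b=-\frac12$ is the Ishimori equation [2].

Myrzakulov [1] applied Hirota's method for $\alpha^2=-1$. He wrote down domain walls and algebraically decaying vortices, and posed the construction of solitons and dromions as a problem. In the variables $x,y$, the two second-order operators in (2) contain the terms $4\alpha(b-a)\partial_x\partial_y$ and $-2\alpha(2a+1)\partial_x\partial_y$. For $\alpha^2=-1$ they are therefore both real only in case (ii). We take $\alpha=1$, the M-XXA equation, which is real for all $a,b$.

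A one-soliton solution of this equation was given in [3]. For $b=-\frac12$, the Ishimori-I equation, Dubrovsky and Konopelchenko [4] constructed localized solitons driven by boundary values of $u$, following Fokas and Santini [5]. Imai [6] obtained dromions and lumps by Darboux transformations. These works produce families of solutions. To our knowledge, completeness, regularity at arbitrary rank, and the range of the charge have not been established, even for Ishimori-I. We treat these three questions.

Call ${\bf S}$ *localized* if ${\bf S}-(0,0,1)$ belongs to the Schwartz space. Solutions are smooth in $t$ with values in this class. The potential is fixed by real *boundary flows* $p,q$:
$$u_\xi=p(\xi)+\int_{-\infty}^\eta J\,d\eta',\qquad u_\eta=q(\eta)+\int_{-\infty}^\xi J\,d\xi'.\tag{3}$$
We assume that, for some constants $p_0,q_0$, the functions $p-p_0$ and $q-q_0$ decay exponentially with all derivatives. A solution is *trapped* if it exists for all $t\in\mathbb R$ and every Schwartz seminorm of ${\bf S}-(0,0,1)$ is bounded in $t$. It is a *steady soliton* of frequency $\omega$ if $S_3$ does not depend on $t$ and $S^+(t)=e^{-i\omega t}S^+(0)$, where $S^\pm=S_1\pm iS_2$. For $b\neq0,-1$, passing to a uniformly moving frame only shifts $p_0,q_0$, so travelling solitons are included.

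Theorem 1 gives determinant solutions and their charge. Theorem 2 shows that there are no other trapped solutions. Theorem 3 parametrizes the steady solitons, Theorem 4 realizes every charge, and Theorem 5 gives the sharp flux threshold.

We use the matrix $S=\begin{pmatrix}S_3&S^-\\S^+&-S_3\end{pmatrix}$, which satisfies $S^2=1$ and $[S_\xi,S_\eta]=2iJS$. The first equation in (2) becomes
$$S_t=(b+1)V_1-bV_2,\quad V_1=i(SS_\xi)_\xi-u_\xi S_\xi,\quad V_2=i(SS_\eta)_\eta+u_\eta S_\eta.\tag{4}$$
The spatial linear problem of [1] is equivalent to
$$(1-S)\Phi_\xi=0,\qquad(1+S)\Phi_\eta=0,\qquad\Phi\in\mathbb C^2.\tag{5}$$

## 2 Linearization

We encode a localized field by one complex function $F(\xi,\eta)$ that evolves linearly. The method is Nizhnik's scattering theory for hyperbolic systems [7], with boundary flows entering as in [4,5]. We give proofs because we need it for fields of arbitrary size and charge.

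Let $e_1,e_2$ be the unit eigenvectors of $S$ with eigenvalues $1,-1$, normalized by
$$e_1^\dagger\partial_\eta e_1=0,\quad e_1|_{\eta=-\infty}=(1,0)^T,\qquad e_2^\dagger\partial_\xi e_2=0,\quad e_2|_{\xi=-\infty}=(0,1)^T.$$
They solve $\partial_\eta e_1=\frac12S_\eta e_1$ and $\partial_\xi e_2=-\frac12S_\xi e_2$, so all their derivatives are bounded. In the components $\phi_j=e_j^\dagger\Phi$, system (5) reads
$$\partial_\eta\phi_1=r\phi_2,\qquad\partial_\xi\phi_2=s\phi_1,\tag{6}$$
where $r=(\partial_\eta e_1)^\dagger e_2$ and $s=(\partial_\xi e_2)^\dagger e_1$ are Schwartz functions.

Prescribe bounded data for $\phi_1$ on a horizontal side and for $\phi_2$ on a vertical side of a possibly infinite rectangle. Then (6) is a Volterra system and has exactly one bounded solution. We use two such solutions:

- $\Phi^1[\mu]$ has $\phi_1(\xi,-\infty)=\mu(\xi)$ and $\phi_2(+\infty,\eta)=0$. Put $T_1\mu=\phi_2(-\infty,\cdot)$.
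- $\Phi^2[\nu]$ has $\phi_2(-\infty,\eta)=\nu(\eta)$ and $\phi_1(\xi,+\infty)=0$. Put $T_2\nu=\phi_1(\cdot,-\infty)$.

**Lemma 1.** *There is a unique Schwartz function $F$, called the kernel of ${\bf S}$, such that*
$$T_1\mu=\int F_\xi\,\mu\,d\xi,\qquad T_2\nu=-\int\bar F_\eta\,\nu\,d\eta.\tag{7}$$
*The map ${\bf S}\mapsto F$ is continuous and bounded on bounded sets in the Schwartz topology, and it takes smooth families to smooth families. Replacing $S^+$ by $e^{i\theta}S^+$ replaces $F$ by $e^{i\theta}F$.*

*Proof.* By iteration, $T_1$ has the integral kernel
$$\mathcal K(\xi,\eta)=-s(\xi,\eta)-\sum_{n\ge1}(-1)^n\int s(\xi_1,\eta)r(\xi_1,\eta_1)s(\xi_2,\eta_1)\cdots r(\xi_n,\eta_n)s(\xi,\eta_n),$$
with integration over $\xi_1<\dots<\xi_n<\xi$ and $\eta>\eta_1>\dots>\eta_n$. Shift all $\xi_j$ by $\xi$ and all $\eta_j$ by $\eta$. Derivatives then fall only on the $2n+1$ factors. The derivatives of order at most $m$ of the $n$th term are bounded by
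$$C_m^{2n+1}(2n+1)^m(n!)^{-2}(1+\xi^2)^{-m}(1+\eta^2)^{-m}.$$
The same estimate applies to differences and to derivatives in a parameter. Thus $\mathcal K$ is Schwartz and depends on ${\bf S}$ as claimed.

The constant vector $(1,0)^T$ is $\Phi^1[1]$, so $T_11=0$. Hence $F=\int_{-\infty}^\xi\mathcal K\,d\xi'$ is Schwartz, and the first formula in (7) holds.

For $\mu\in C_c^\infty$, the same series bounds all derivatives of $\Phi=\Phi^1[\mu]$. It also gives the following limits, which commute with differentiation:
$$\Phi|_{\eta=-\infty}=(\mu,0)^T,\qquad\Phi|_{\xi=+\infty}=0,\qquad\Phi|_{\xi=-\infty}=(0,T_1\mu)^T.\tag{8}$$
Symmetric statements hold for $\Psi=\Phi^2[\nu]$ with $\nu\in C_c^\infty$. The form $\Psi^\dagger d\Phi$ is closed, because $\xi$-derivatives of solutions of (5) are orthogonal to $\eta$-derivatives. Integrating it around an expanding square gives
$$\int\overline{T_2\nu}\,\mu'\,d\xi=\int\bar\nu\,(T_1\mu)'\,d\eta=-\iint\bar\nu F_\eta\,\mu'\,d\xi\,d\eta.$$
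Since $T_2\nu$ decays, this is the second formula in (7). Finally, the rotation of $S^+$ replaces $\Phi$ by ${\rm diag}(1,e^{i\theta})\Phi$. ∎

**Lemma 2.** *Let $\xi_0,\eta_0\in(-\infty,\infty]$ and $c\in\mathbb C^2$. The operator on the left of*
$$\mu(\xi)-\int_{-\infty}^{\eta_0}\bar F_\eta\,\nu\,d\eta=c_1,\qquad\nu(\eta)+\int_{-\infty}^{\xi_0}F_\xi\,\mu\,d\xi=c_2\qquad(\xi\le\xi_0,\ \eta\le\eta_0)\tag{9}$$
*is invertible on pairs of bounded continuous functions. For finite $\xi_0,\eta_0$ the solution satisfies $\mu(\xi_0)=e_1(\xi_0,\eta_0)^\dagger c$. In particular, $F$ determines ${\bf S}$.*

*Proof.* Extend $\mu,\nu$ by zero and consider $\Phi=\Phi^1[\mu]+\Phi^2[\nu]$ on the quadrant $\xi\le\xi_0$, $\eta\le\eta_0$. The left sides of (9) are its data at $\eta=-\infty$ and $\xi=-\infty$. The component $\phi_2$ of $\Phi^1[\mu]$ vanishes on $\xi=\xi_0$, and the component $\phi_1$ of $\Phi^2[\nu]$ vanishes on $\eta=\eta_0$.

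If the left sides vanish, then $\Phi=0$ on the quadrant. So $\Phi^1[\mu]$ has zero data on the top and right sides, which forces $\mu=0$ and then $\nu=0$. The integral operators are compact, so injectivity gives invertibility.

For the solution of (9), uniqueness gives $\Phi\equiv c$. On $\xi=\xi_0$ the component $\phi_1$ of $\Phi^1[\mu]$ is constant by (6). Evaluation at the corner gives $e_1^\dagger c=\mu(\xi_0)$. ∎

Put $L_p=\partial^2-ip\,\partial$. On kernels, $L_p$ acts in $\xi$ and $L_{-q}$ acts in $\eta$.

**Lemma 3.** *A smooth family of localized fields solves (2), (3) if and only if*
$$iF_t=\mathcal LF,\qquad\mathcal L=(b+1)L_p-bL_{-q}.\tag{10}$$

*Proof.* Let $R_1\Phi=iS\Phi_{\xi\xi}-u_\xi\Phi_\xi$ and $R_2\Phi=iS\Phi_{\eta\eta}+u_\eta\Phi_\eta$. Differentiating (5) gives
$$(1-S)\Phi_{\xi\xi}=S_\xi\Phi_\xi,\qquad(1-S)\Phi_{\xi\xi\xi}=2S_\xi\Phi_{\xi\xi}+S_{\xi\xi}\Phi_\xi,$$
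$$2\Phi_{\xi\eta}=S_\eta\Phi_\xi-S_\xi\Phi_\eta,\qquad(1+S)\Phi_{\xi\xi\eta}=-2S_\xi\Phi_{\xi\eta}-S_{\xi\xi}\Phi_\eta.$$
Since $S$ anticommutes with its first derivatives, these yield
$$(1-S)(R_1\Phi)_\xi=V_1\Phi_\xi,\qquad(1+S)(R_1\Phi)_\eta=-V_1\Phi_\eta+2(J-u_{\xi\eta})\Phi_\xi.$$
The last term vanishes by (3). The substitution $\xi\leftrightarrow\eta$, $S\to-S$ gives the same two identities for $R_2,V_2$. Also $(1-S)\Phi_{t\xi}=S_t\Phi_\xi$ and $(1+S)\Phi_{t\eta}=-S_t\Phi_\eta$. Hence, at any instant at which (4) holds,
$$Z=\Phi_t-(b+1)R_1\Phi+bR_2\Phi$$
solves (5).

Take $\Phi=\Phi^1[\mu]$ with $\mu\in C_c^\infty$ independent of $t$. By (8), $Z=\Phi^1[-(b+1)(i\mu''-p\mu')]$. Letting $\xi\to-\infty$ gives
$$(\partial_t-ibL_{-q})T_1\mu=-(b+1)T_1(i\mu''-p\mu').$$
By (7), this says that $\int(iF_t-\mathcal LF)\mu'\,d\xi=0$. So (10) holds at that instant.

Conversely, assume (10), fix $t_0$, and let ${\bf V}$ be the value of ${\bf S}_t(t_0)$ prescribed by (2), (3). It is Schwartz and tangent to the sphere. Normalize ${\bf S}(t_0)+(t-t_0){\bf V}$ to unit length. This family satisfies (2) at $t_0$, so its kernel agrees with $F(t)$ to first order there. The invertible operator in (9) is real-affine in $F$, so the two families of fields also agree to first order. Thus ${\bf S}_t(t_0)={\bf V}$. ∎

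## 3 Solutions

### 3.1 Determinant solutions

Consider a function of finite rank, $F=B(\eta)^\dagger A(\xi)$, where $A,B$ are columns of $N$ Schwartz functions. Put
$$M=\int_{-\infty}^\xi AA'^\dagger,\qquad K=\int_{-\infty}^\eta BB'^\dagger,\qquad\tau=\det(1+MK).\tag{11}$$
The traces of the powers of $MK$ are integrals of products of $\bar F_\xi$ and $F_\eta$, so $\tau$ depends only on $F$. Call $F$ *admissible* if $\tau$ has no zero on the compact square $[-\infty,\infty]^2$.

Define the Hermitian matrices
$$G_A=-i\int_{\mathbb R}A'A^\dagger,\qquad G_B=-i\int_{\mathbb R}B'B^\dagger,\qquad H=\begin{pmatrix}G_A&1\\1&G_B\end{pmatrix}.$$
Then $\tau(\infty,\infty)=\det(1-G_AG_B)$. We write $n_\pm$ for the numbers of positive and negative eigenvalues.

**Theorem 1.** *The function $F=B^\dagger A$ is the kernel of a localized field if and only if it is admissible. The field is*
$$S^+=\frac{2\bar fg}{|f|^2+|g|^2},\quad S_3=\frac{|f|^2-|g|^2}{|f|^2+|g|^2},\quad u=\int p\,d\xi+\int q\,d\eta+4\arg\tau,\tag{12a}$$
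$$f=\det(1-M^\dagger K),\qquad g=B^\dagger\,{\rm adj}(1+MK)\,A,\qquad|f|^2+|g|^2=|\tau|^2.\tag{12b}$$
*Its charge is*
$$Q=n_-(H)-N.\tag{13}$$

*Proof.* Suppose $(1+K^\dagger M^\dagger)\gamma=0$ at $(\xi_0,\eta_0)$ with $\gamma\ne0$. Then $\mu=A^\dagger\gamma$, $\nu=-B^\dagger M(\xi_0)^\dagger\gamma$ solves (9) with $c=0$. It is nonzero because $\int_{-\infty}^{\eta_0}B'\nu=\gamma$. By Lemma 2, admissibility is necessary.

For sufficiency we use a unitary form of the vectorial Ribaucour transformation [8]. Set
$$\Theta=\begin{pmatrix}A^\dagger&0\\0&B^\dagger\end{pmatrix},\qquad\Omega=\begin{pmatrix}M&-1\\1&K\end{pmatrix},\qquad U=1-\Theta\Omega^{-1}\Theta^\dagger.$$
Then
$$d\Omega=\Theta^\dagger d\Theta,\qquad\Omega+\Omega^\dagger=\Theta^\dagger\Theta,\qquad\det\Omega=\tau.\tag{14}$$
Hence $U$ is unitary and $\det U=\bar\tau/\tau$. Its first column is $(f,g)^T/\tau$. All derivatives of $\Omega^{-1}$ are bounded, so $g/\tau$ is Schwartz and $S=U\sigma_3U^\dagger$ is localized.

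For $\mu\in C_c^\infty$ put $\Phi_0=(\mu,0)^T$, $m=(\int_\xi^\infty A\mu',0)^T$ and $\Phi=\Phi_0+\Theta\Omega^{-1}m$. By (14),
$$d\Phi=U(d\Phi_0+d\Theta\,\Omega^{-1}m),$$
so $\Phi$ solves (5). It has the limits (8) with $T_1\mu=-B^\dagger\int A\mu'$. Thus the kernel of $S$ is $F$.

The identity $dU=-U\,d\Theta\,\Omega^{-1}\Theta^\dagger-\Theta\Omega^{-1}d\Theta^\dagger$ shows that the columns of $U$ are $e_1,e_2$. Therefore
$$e_1^\dagger\partial_\xi e_1=\partial_\xi\log\det U=-2i\,\partial_\xi\arg\tau.$$
Since $d(e_1^\dagger de_1)=\frac i2J\,d\xi\wedge d\eta$, we obtain $J=4\,\partial_\xi\partial_\eta\arg\tau$. On the left and bottom sides $\tau=1$, and we take $\arg\tau=0$ there. This gives the formula for $u$ and $Q=\pi^{-1}\arg\tau(\infty,\infty)$.

By (14), the eigenvalues of $\Omega$ are nonzero and lie in the closed right half-plane. The sum of their principal arguments is therefore continuous on the square. It vanishes at $(-\infty,-\infty)$, so it equals $\arg\tau$. At $(\infty,\infty)$, $\Omega$ is unitarily equivalent to $-iH$, and the sum is $\frac\pi2(n_-(H)-n_+(H))$. This proves (13). ∎

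The nondegenerate form $H$ is nonpositive on a subspace of dimension $N-n_+(G_A)$, so $n_-(H)\ge N-n_+(G_A)$. The same argument applies to $G_B$ and to the opposite sign. Hence
$$-\min\{n_+(G_A),n_+(G_B)\}\le Q\le\min\{n_-(G_A),n_-(G_B)\}.\tag{15}$$

### 3.2 Dromion solutions

Let $\mathcal B_p$ be the span of the Schwartz eigenfunctions and generalized eigenfunctions of $L_p$. Note that $\mathcal B_{-p}=\overline{\mathcal B_p}$. If $P'=p$, then
$$e^{-iP/2}L_pe^{iP/2}=\mathcal H+\tfrac14p_0^2,\qquad\mathcal H=\partial^2+\mathcal V,\qquad\mathcal V=\tfrac14(p^2-p_0^2)+\tfrac i2p'.$$

The complex potential $\mathcal V$ decays exponentially. We use the following standard facts [9] about the Jost solutions of $\mathcal Hj=-k^2j$, normalized by $j_\pm\sim e^{\pm ik\xi}$ as $\xi\to\pm\infty$.

- They are holomorphic in a half-plane ${\rm Im}\,k>-\delta$ with $\delta>0$.
- For ${\rm Im}\,k\ge0$, $|j_\pm|\le C(1+|\xi|)e^{\mp\xi\,{\rm Im}\,k}$. For real $k$, the $k$-derivatives grow at most polynomially in $\xi$.
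- The Wronskian $w=j_-j_+'-j_-'j_+$ equals $2ik+O(1)$ for ${\rm Im}\,k\ge0$, and so has finitely many zeros there.

For real $k$ put $\ell_k^\pm(h)=\int e^{-iP/2}h\,j_\pm\,d\xi$. Then $\ell^\pm_k(L_ph)=(\frac14p_0^2-k^2)\ell^\pm_k(h)$. The next lemma is a form of Naimark's finiteness theorem [9].

**Lemma 4.** *The space $\mathcal B_p$ is finite-dimensional, and its elements decay exponentially with all derivatives. A Schwartz function belongs to $\mathcal B_p$ if and only if all $\ell_k^\pm$ annihilate it.*

*Proof.* We work with $\mathcal H$. Suppose $\int hj_\pm=0$ for all real $k$. The function
$$\chi(\xi,k)=\frac1{w(k)}\Big(j_+\int_{-\infty}^\xi j_-h+j_-\int_\xi^\infty j_+h\Big)$$
solves $(\mathcal H+k^2)\chi=h$. For real $k\ne0$ with $w(k)w(-k)\neq0$, both $\chi(\cdot,k)$ and $\chi(\cdot,-k)$ vanish at infinity. Their difference solves the homogeneous equation, so it is zero.

Choose a nonzero polynomial $\Pi$, independent of $h$, such that $\Pi(k^2)/w(k)$ has no pole for ${\rm Im}\,k\ge0$. Then $\Pi(k^2)\chi$ extends to an even entire function of $k$ of polynomial growth. It is therefore a polynomial $\sum c_m(\xi)z^m$ in $z=k^2$, and
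$$(\mathcal H+z)\sum c_mz^m=\Pi(z)h.$$
Compare the coefficients of $z^m$, apply $(-\mathcal H)^m$, and sum over $m$. The left side telescopes, giving $\Pi(-\mathcal H)h=0$. The Schwartz solutions of this ordinary differential equation form a finite-dimensional invariant space. So $h$ is a sum of generalized eigenfunctions.

Conversely, the asymptotics of solutions exclude Schwartz eigenfunctions with eigenvalue $\lambda\in(-\infty,0]$. For any other $\lambda$, the equation $(\mathcal H-\lambda)^mh=0$ implies $\int hj_\pm=0$. Exponential decay follows by induction on $m$ from $h=(\partial^2-\lambda)^{-1}\big((\mathcal H-\lambda)h-\mathcal Vh\big)$. ∎

Let $\mathcal E=\mathcal B_p\otimes\mathcal B_{-q}$, a finite-dimensional space of functions of $(\xi,\eta)$.

**Theorem 2.** *Let $b\neq0,-1$. The trapped solutions of (2), (3) are exactly the fields (12) whose kernel is a finite sum*
$$F(t)=\sum_je^{-i\omega_jt}F_j,\qquad F_j\in\mathcal E,\quad\mathcal LF_j=\omega_jF_j,\quad\omega_j\in\mathbb R,\tag{16}$$
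*such that every point of the closure of $\{F(t)\}$ is admissible. In particular, every trapped solution is quasi-periodic in time and exponentially localized, uniformly in time.*

*Proof.* Let ${\bf S}$ be trapped. By Lemmas 1 and 3, $F(t)$ is bounded in the Schwartz space and solves (10). Let $\ell_k$ be either of the functionals $\ell_k^\pm$ in $\xi$, and let $\tilde\ell_l$ be either of the corresponding functionals for $L_{-q}$ in $\eta$. The function $\hat F(k,l,t)=\ell_k\tilde\ell_lF(t)$ satisfies
$$\hat F(k,l,t)=\exp\big\{it(b+1)(k^2-\tfrac14p_0^2)-itb(l^2-\tfrac14q_0^2)\big\}\hat F(k,l,0).$$
Its $k$-derivative is bounded in $t$, so $(b+1)k\hat F(k,l,0)=0$. Hence $\hat F\equiv0$.

By Lemma 4, $\varphi(k,t)=\ell_kF(t)$ lies in $\mathcal B_{-q}$, and
$$\varphi(k,t)=e^{it(b+1)(k^2-p_0^2/4)}\,e^{itbL_{-q}}\varphi(k,0).$$
Let $\mathcal B^0\subset\mathcal B_{-q}$ be the subspace of vectors whose orbit under $e^{itbL_{-q}}$ is bounded for $t\in\mathbb R$. It contains $\varphi(k,0)$ for all $k$, and hence also $\partial_k\varphi(k,0)$. Since $\partial_k\varphi(k,t)$ is bounded in $t$, so is $tk\,e^{itbL_{-q}}\varphi(k,0)$. The group is uniformly bounded on $\mathcal B^0$, so $tk\,\varphi(k,0)$ is bounded. Thus $\varphi\equiv0$.

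Lemma 4 now gives $F(\cdot,\eta,t)\in\mathcal B_p$. Exchanging the variables and using $b\neq0$ gives $F(\xi,\cdot,t)\in\mathcal B_{-q}$. So $F(t)\in\mathcal E$, and a bounded orbit of a finite-dimensional linear flow has the form (16).

Bounded subsets of the Schwartz space are precompact. By Lemma 1, every limit point of $F(t)$ is therefore the kernel of a localized field. It is admissible by Theorem 1.

Conversely, (16) gives a solution by Theorem 1 and Lemma 3. Take for $A$ a fixed basis of $\mathcal B_p$, so that $B$ depends continuously on $F$. The orbit closure is compact and admissible, so $|\tau|$ is uniformly bounded below. Formula (12) and Lemma 4 then give uniform exponential decay of all derivatives. ∎

### 3.3 Soliton solutions

Admissibility is a condition at every point of the square. For steady kernels it reduces almost entirely to a condition at one corner.

**Lemma 5.** *Let $F\in\mathcal E$ satisfy $(L_p-\sigma L_{-q})F=\lambda F$ with real $\sigma\ne0$ and real $\lambda$. Suppose $\tau(\infty,\infty)\ne0$.*

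*(a) If $\sigma>0$, then $F$ is admissible.*

*(b) If $\sigma<0$, then $e^{-i\theta L_p}F$ is admissible for all but countably many real $\theta$.*

*Proof.* Write $F=B^\dagger A$ with linearly independent components in each column. The hypothesis gives constant matrices $\Lambda,\Gamma$ with
$$L_pA=\Lambda A,\qquad L_qB=\Gamma B,\qquad\Lambda=\sigma\Gamma^\dagger+\lambda.$$
When $A'A'^\dagger$ and $B'B'^\dagger$ are differentiated, the terms containing $p,q$ cancel. Hence
$$\Lambda M+M^\dagger\Lambda^\dagger=A'A'^\dagger,\qquad\Gamma K+K^\dagger\Gamma^\dagger=B'B'^\dagger.\tag{17}$$

Suppose $\tau$ vanishes at some point. At least one coordinate of this point is finite. By (14), $\ker\Omega=\ker\Omega^\dagger\subset\ker\Theta$. So every $v=(X,Y)^T\in\ker\Omega$ satisfies
$$A^\dagger X=B^\dagger Y=0,\qquad MX=-M^\dagger X=Y,\qquad KY=-K^\dagger Y=-X.$$
In particular ${\rm Re}\,X^\dagger Y=0$. Put $\rho_1=A'^\dagger X$ and $\rho_2=B'^\dagger Y$. Then (17) gives
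$$|\rho_1|^2=2\,{\rm Re}\,X^\dagger\Lambda Y,\qquad|\rho_2|^2=-2\,{\rm Re}\,X^\dagger\Gamma^\dagger Y,\qquad|\rho_1|^2+\sigma|\rho_2|^2=0.\tag{18}$$

We claim that some null vector has $(\rho_1,\rho_2)\ne0$. Otherwise, applying (17) to $X$ and $Y$ gives
$$M^\dagger\Lambda^\dagger X=-\Lambda Y,\qquad K^\dagger\Lambda Y=\Lambda^\dagger X$$
for every null vector. So $\ker\Omega$ is invariant under $(X,Y)\mapsto(\Lambda^\dagger X,\Lambda Y)$ and contains an eigenvector of this map. Both $X$ and $Y$ are nonzero, so $X^\dagger A$ and $Y^\dagger B$ are nonzero eigenfunctions of $L_p$ and $L_q$. But one of them vanishes together with its derivative at a finite point, which is impossible. This proves the claim.

For $\sigma>0$ the claim contradicts (18), which proves (a). For $\sigma<0$ it gives a null vector with $\rho_1\rho_2\ne0$, so both coordinates of every zero of $\tau$ are finite.

To prove (b), replace $A$ by $e^{-i\theta\Lambda}A$. By (17), $\Lambda M(\infty)=M(\infty)\Lambda^\dagger$, so $\tau(\infty,\infty)$ is unchanged. The new matrix $\Omega$ is congruent to
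$$\Omega(\xi,\eta,\theta)=\begin{pmatrix}M&-e^{i\theta\Lambda}\\e^{-i\theta\Lambda^\dagger}&K\end{pmatrix}.$$
Let $\Sigma_d\subset\mathbb R^3$ be the set where its nullity is $d\ge1$. We show that $\Sigma_d$ is discrete.

Suppose distinct points $(\xi_n,\eta_n,\theta_n)\in\Sigma_d$ converge to a point $(\xi_0,\eta_0,\theta_0)\in\Sigma_d$. We may take $\theta_0=0$. The nullity is constant, so the null spaces converge. Choose null vectors $v_n\to v$, where $v$ has $\rho_1\rho_2\neq0$. Using $v^\dagger\Omega_0=0$, $\Theta v=0$ and (18), we get
$$0=v^\dagger(\Omega_n-\Omega_0)v_n=\tfrac12|\rho_1|^2(\xi_n-\xi_0)^2+\tfrac12|\rho_2|^2(\eta_n-\eta_0)^2-i|\rho_1|^2\theta_n+o(\epsilon_n),$$
where $\epsilon_n=(\xi_n-\xi_0)^2+(\eta_n-\eta_0)^2+|\theta_n|$. The explicit terms have total modulus at least a positive multiple of $\epsilon_n$, a contradiction. So every $\Sigma_d$ is countable, which proves (b). ∎

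**Theorem 3.** *Let $b\ne0,-1$, and let $\mathcal E_\omega=\{F\in\mathcal E:\mathcal LF=\omega F\}$. Formula (12) puts the steady solitons of frequency $\omega$ in one-to-one correspondence with an open dense subset of $\mathcal E_\omega$.*

*If $b(b+1)>0$, this subset is exactly $\{\det(1-G_AG_B)\neq0\}$. If $-1<b<0$, it is obtained from that set by removing at most countably many points from each orbit of $e^{-i\theta L_p}$.*

*Proof.* By Lemmas 1–3 and Theorem 2, steady solitons correspond to admissible elements of $\mathcal E_\omega$. Admissibility is an open condition. Apply Lemma 5 with $\sigma=b/(b+1)$. Density follows because $\tau(\infty,\infty)$ is a polynomial in $F,\bar F$ that equals $1$ at $F=0$. ∎

### 3.4 Vortex solutions

As boundary flows we take the reflectionless potentials known from the modified KdV equation [10]. Let $\kappa={\rm diag}(\kappa_1,\dots,\kappa_N)$ have distinct positive entries, and set
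$$E_j=e^{\kappa_j\xi},\quad W_{jk}=\frac{E_jE_k}{\kappa_j+\kappa_k}+i\delta_{jk},\quad\psi=W^{-1}E,\quad A=W^{-1}\kappa^{-1}E,\quad p=4|\psi|^2.\tag{19}$$
The matrix $W-i$ is real symmetric, so $W$ is invertible. The Cauchy matrix $\big(1/(\kappa_j+\kappa_k)\big)$ is positive definite. Hence $\psi$ decays exponentially at both ends, and $W^{-1}$ goes from $-i$ to $0$. We claim that
$$L_pA=\kappa^2A,\qquad G_A=\kappa^{-1}.\tag{20}$$

Put $\varepsilon=1-E^TA$. The identities $W'=EE^T=\kappa W+\bar W\kappa$ give
$$A'=\varepsilon\psi,\qquad\kappa A=-\varepsilon\bar\psi,\qquad\varepsilon=(-1)^N\,\overline{\det W}/\det W.$$
So $|\varepsilon|=1$ and $\varepsilon'/\varepsilon=-2i\,{\rm Im}\,E^T\psi=ip/2$. Differentiating $A'=-\varepsilon^2\kappa\bar A$ gives $A''=ipA'+\kappa^2A$. These equations also show that all derivatives of $A$ and $p$ decay exponentially. Finally, $A'A^\dagger=-\psi\psi^T\kappa^{-1}=(W^{-1})'\kappa^{-1}$, which gives $G_A$.

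Define $B(\eta)$ and $q(\eta)$ in the same way from distinct positive numbers $\tilde\kappa_j$, chosen so that
$$(b+1)\kappa_j^2-b\tilde\kappa_j^2=\omega,\qquad j=1,\dots,N.\tag{21}$$
For $b\ne0,-1$ this is possible for every $N$: take $N$ points on an arc of such a conic in the positive quadrant.

**Theorem 4.** *Let $b\ne0,-1$, and let $z_j\in\mathbb C$ satisfy $|z_j|^2\neq\kappa_j\tilde\kappa_j$. The kernel*
$$F=e^{-i\omega t}\sum_{j=1}^Nz_je^{-i\theta\kappa_j^2}A_j(\xi)\overline{B_j(\eta)}\tag{22}$$
*gives a smooth, exponentially localized steady soliton for every real $\theta$ if $b(b+1)>0$, and for all but countably many $\theta$ otherwise. Its charge is*
$$Q=-\#\{j:|z_j|^2>\kappa_j\tilde\kappa_j\}.$$
*Replacing $A,B,p,q$ by $\bar A,\bar B,-p,-q$ reverses the sign of $Q$. Hence every integer is the charge of a steady soliton.*

*Proof.* By (20) and (21), $F\in\mathcal E_\omega$. Absorb the coefficients into $A$. Then $H$ splits into blocks
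$$\begin{pmatrix}|z_j|^2/\kappa_j&1\\1&1/\tilde\kappa_j\end{pmatrix}.$$
Such a block is positive definite if $|z_j|^2>\kappa_j\tilde\kappa_j$, and has one eigenvalue of each sign otherwise. Apply Theorem 3 and (13). Conjugating $A,B$ reverses the signs of $G_A,G_B$. ∎

For example, take $N=1$, $\theta=0$ and $z_1=-\sqrt{2\kappa\tilde\kappa}$. After a translation, we obtain the vortex of charge $-1$
$$\frac gf=\frac{\sqrt2\,e^{-i\omega t}}{\sinh(\kappa\xi+\tilde\kappa\eta)+i\sinh(\kappa\xi-\tilde\kappa\eta)},\qquad p=4\kappa\,{\rm sech}\,2\kappa\xi,\quad q=4\tilde\kappa\,{\rm sech}\,2\tilde\kappa\eta.$$

The restriction on $b$ in Theorem 4 is necessary. For $b=0$ a steady kernel satisfies $L_pF=\omega F$. The decaying solutions of this ordinary differential equation form a space of dimension at most one. So $F$ has rank at most one, and $|Q|\le1$ by (15). The case $b=-1$ is symmetric.

## 4 Gauge equivalent spectral problem

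Let $p_0=q_0=0$. Suppose $L_ph=\kappa^2h$ with $h$ Schwartz and nonzero, where now $\kappa$ is a number with ${\rm Re}\,\kappa>0$. The functions $y_\pm=h'\pm\kappa h$ satisfy
$$y_\pm'=\pm\kappa y_\pm+\tfrac i2p\,(y_++y_-).\tag{23}$$
Hence $e^{-iP/2}(y_+,iy_-)$ is a bound state of the focusing Zakharov–Shabat system with potential $p/2$ and eigenvalue $i\kappa$.

Call $p$ *single-lobe* if it has no zero and $|p|$ is nondecreasing to the left of some point $\xi_*$ and nonincreasing to its right. We use two results of Klaus and Shaw [11], stated in our normalization:

- If $\int|p|\le\pi$, there is no bound state.
- If $p$ is single-lobe, every bound state has real $\kappa$, and their number is $n(p)=\#\{j\ge1:(2j-1)\pi<\int|p|\}$.

**Theorem 5.** *Let $b\ne0,-1$ and $p_0=q_0=0$.*

*(a) If $\int|p|\le\pi$ or $\int|q|\le\pi$, the only trapped solution is ${\bf S}\equiv(0,0,1)$.*

*(b) Let $p,q$ be single-lobe. If a trapped solution has charge $Q\neq0$, then both $p$ and $q$ have the sign of $-Q$, and*
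$$\min\Big\{\int|p|,\int|q|\Big\}>(2|Q|-1)\pi.\tag{24}$$

*(c) Conversely, if $q=p$ is single-lobe and satisfies the conditions in (b), there is a trapped solution of charge $Q$.*

*Proof.* In case (a), $\mathcal E=0$, and Theorem 2 applies.

For (b), note that $G_A,G_B$ are Gram matrices of the Hermitian form $[h_1,h_2]=-i\int h_1'\bar h_2$. Integration by parts shows that $L_p$ is symmetric for this form. We determine its sign on $\mathcal B_p$ by the device of [11], which is to divide by the potential on each side of its maximum.

Let $p>0$, let $h$ be an eigenfunction, and put $m={\rm Im}(\bar y_+y_-)=2\kappa\,{\rm Im}(\bar hh')$. By (23),
$$pm=2\kappa|y_+|^2-(|y_+|^2)'=2\kappa|y_-|^2+(|y_-|^2)'.$$
For $\xi\ge\xi_*$, monotonicity gives $y_+(\xi)=-i\int_\xi^\infty e^{\kappa(\xi-\xi')}ph'\,d\xi'=O(p(\xi))$. So there is no boundary term at infinity in
$$\int_{\xi_*}^\infty m=\frac{|y_+(\xi_*)|^2}{p(\xi_*)}+\int_{\xi_*}^\infty\Big(\frac{2\kappa}p+\Big(\frac1p\Big)'\Big)|y_+|^2>0.$$
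The same argument with $y_-$ applies on $(-\infty,\xi_*]$. Thus $[h,h]>0$.

By symmetry of $L_p$, there are then no Jordan chains, and eigenfunctions with different eigenvalues are orthogonal. So $\dim\mathcal B_p=n(p)$, and the form is positive definite on $\mathcal B_p$. For $p<0$ it is negative definite, by conjugation. Theorem 2 and (15) now give the sign condition and $|Q|\le\min\{n(p),n(q)\}$, which is (24).

For (c), let $p=q>0$. Take eigenfunctions $h_1,\dots,h_{|Q|}$ with $[h_j,h_k]=\delta_{jk}$ and eigenvalues $\kappa_j^2$. Then
$$F(t)=2\sum_{j=1}^{|Q|}e^{-i\kappa_j^2t}\,h_j(\xi)\overline{h_j(\eta)}$$
solves (10). Every point of its orbit closure satisfies $(L_p-L_{-q})F=0$ and has a representation with $G_A=4$, $G_B=1$. It is admissible by Lemma 5(a). By Theorem 2 the solution is trapped. Since $H$ is positive definite, its charge is $-|Q|$. The case $p=q<0$ is the same with the signs of the forms reversed. ∎

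## 5 Conclusion

For $b\ne0,-1$ and stationary boundary flows that converge exponentially to constants, the determinants (12) give all trapped solutions of the M-XXA equation. Their charge is the inertia index (13). The steady solitons form an open dense subset of a finite-dimensional linear space, and suitable boundary flows realize every integer charge. For single-lobe flows the attainable charge obeys the sharp bound (24). This answers the soliton and dromion problem of [1] for $\alpha^2=1$, and shows that no further trapped solutions exist in this class.

## 6 Particular open problems

**Problem 1.** Determine which of the solitons (22) are stable.

**Problem 2.** Decide whether the exceptional set in Theorem 3 for $-1<b<0$ can be nonempty.

**Problem 3.** Decide whether the conditions of Theorem 5(b) are sufficient when $p\neq q$.

**Problem 4.** Extend Theorem 2 to boundary flows with slower than exponential decay.
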